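\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.} }{\hfill$\bullet$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bf Acceleration and exact symmetrization for front propagation with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations driven by the fractional Laplacian in dimension at least two, with Fisher-KPP, weak Allee, ignition or bistable reaction and smooth compactly supported data. We prove that all invasion fronts become exactly spherical if and only if they accelerate. In the accelerating cases, including ignition with the half Laplacian, the level sets approach concentric spheres in Hausdorff distance, without any rescaling, and the error is bounded by a negative power of the speed. In the other cases the speed is finite, and a front can keep the memory of any convex shape. The proof rests on a gradient estimate valid for all nonnegative reactions, and on a contraction property of the method of moving planes.
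\end{abstract}

\section{Introduction}
This paper determines when an invasion front with fractional diffusion forgets the shape of its initial datum. We study
\begin{equation}\label{eq}
\partial_tu+\La u=f(u),\qquad t>0,\quad x\in\RR^d,
\end{equation}
where $d\ge2$, $\alpha\in(0,2)$ and
$$
\La u(x)=(-\Delta)^{\alpha/2}u(x)={\rm p.v.}\int J(x-y)\big(u(x)-u(y)\big)\,dy,\qquad J(z)=c_{d,\alpha}|z|^{-d-\alpha}.
$$
The datum $u_0$ is of class $C^2$, takes values in $[0,1]$, and has compact support in a ball $B_\rho$. The solution is called \emph{invading} if $u(t,\cdot)\to1$ locally uniformly.

The reaction $f$ is Lipschitz on $[0,1]$, with $f(0)=f(1)=0$. In the main results we also assume that $f$ is semiconvex (that is, $f(s)+Cs^2$ is convex for some $C$), that $f'\le-\kappa_1<0$ near $1$, and that $f$ has one of the four classical types.
\begin{itemize}
\item[(K)] \emph{Fisher-KPP:} $f\in C^2$ and $0<f(s)\le\kappa s$ on $(0,1)$, where $\kappa=f'(0)$.
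\item[(A)] \emph{Weak Allee effect:} $f>0$ on $(0,1)$, $f$ is $C^1$ near $0$, and $s^{1-\beta}f'(s)$ has a finite positive limit at $0$, for some $\beta>1$.
\item[(I)] \emph{Ignition:} $f=0$ on $[0,\theta]$, $f>0$ on $(\theta,1)$, and $f$ is nondecreasing near $\theta\in(0,1)$.
\item[(B)] \emph{Bistable:} $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, and $\int_0^1f>0$, where $\theta\in(0,1)$.
\end{itemize}
We put $\theta=0$ in cases (K) and (A). The \emph{accelerating cases}, with the order of magnitude $R(t)$ of the position of the front, are the following:
\begin{equation}\label{R}
R(t)=\begin{cases}
e^{\kappa t/(d+\alpha)}&\text{in case (K)},\\
t^{\beta/(\alpha(\beta-1))}&\text{in case (A) with }\alpha(\beta-1)<\beta,\\
t^{1/\alpha}&\text{in case (I) with }\alpha<1,\\
t\log t&\text{in case (I) with }\alpha=1.
\end{cases}
\end{equation}
The first rate goes back to Cabr\'e--Roquejoffre \cite{CR} and was sharpened in \cite{CCR,CY}. The second and third are due to Zhang--Zlato\v s \cite{ZZ}; see also \cite{CGZ,BCL}. The last case was left open in \cite{ZZ}, and we include a short proof of the rate. The existence of travelling waves in cases (I) and (A) is studied in \cite{MRS,GH}.

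Much less is known about the shape of the front. In case (K), Roquejoffre and Tarfulea \cite{RT} proved that a level set lies at $|x|=q\,R(t)(1+O(e^{-\delta t}))$, with $q$ a constant. The rescaled level sets therefore become round. The true level sets could still be exponentially far from spheres, and the question of an analogue of Jones's theorem was raised in \cite{RT}.

Jones's theorem \cite{J} concerns the ordinary Laplacian. It states that the normal lines to the level sets meet the convex hull of the support of $u_0$, which keeps the level sets at bounded distance from spheres \cite{Ro}. That distance need not tend to zero. This was shown by Yagisita \cite{Y} and Roussier \cite{Rs} for bistable reactions, and by Rossi \cite{Ro} for KPP reactions; see also \cite{RRR}.

Jones's theorem does extend to \eqref{eq}, for every Lipschitz $f$, by known tools (Proposition \ref{jones}). Our subject is the finer question of whether the bounded error disappears. We will need a gradient estimate, which uses none of the structural assumptions above.

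\begin{theorem}\label{grad}
Let $f\ge0$ be Lipschitz with $f(0)=f(1)=0$, and let $u$ be invading. There are $t_0$ and $C$ such that, for $t\ge t_0$ and $x\in\RR^d$,
\begin{equation}\label{ge}
u_t(t,x)>0,\qquad |\nabla u(t,x)|\le\frac{Ct}{1+|x|}\,u_t(t,x).
\end{equation}
\end{theorem}
Our main result is that acceleration removes the error altogether.

\begin{theorem}\label{main}
In any of the cases \eqref{R}, let $u$ be invading. There are $x_\infty\in\RR^d$ and $C,\delta>0$ such that, for each $h\in(0,1)$ and all large $t$,
\begin{equation}\label{sph}
\{u(t,\cdot)=h\}\subset\Big\{x:\ \big||x-x_\infty|-\varrho_h(t)\big|\le C\big(t/R(t)\big)^{\delta}\Big\},
\end{equation}
where $\varrho_h(t)$ is comparable to $R(t)$. In cases {\rm(A)} and {\rm(I)} the conclusion is uniform over all levels: for large $t$,
\begin{equation}\label{unif}
u(t,x)\ge u(t,y)\quad\text{whenever}\quad|y-x_\infty|\ge|x-x_\infty|+C\big(t/R(t)\big)^{\delta}.
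\end{equation}
\end{theorem}
The error is thus $e^{-\delta t}$, $t^{-\delta}$ or $(\log t)^{-\delta}$, up to a change of $\delta$. The list \eqref{R} cannot be enlarged.

\begin{theorem}\label{conv}
Let $f$ have one of the four types, and assume that $(f,\alpha)$ is not in the list \eqref{R}. For every solution and every $h\in(\theta,1)$, we have $\{u(t,\cdot)\ge h\}\subset B_{C(1+t)}$ for some $C$. Moreover, given a nonempty compact convex set $\mathcal K$ and $\e>0$, there are $\ell\ge1$ and an invading solution such that, for each $h\in(\theta,1)$,
$$
\ell\mathcal K+B_{\varrho_j}\subset\{u(t_j,\cdot)\ge h\}\subset\ell\mathcal K+\overline B_{\varrho_j+\e\ell}
$$
for some sequences $t_j,\varrho_j\to+\infty$.
\end{theorem}
Take for $\mathcal K$ a unit segment and $\e=1/4$. Two widths of $\{u(t_j,\cdot)\ge h\}$ then differ by at least $\ell/2$, so the level sets approach no family of spheres. Hence, for the four types of reaction, \emph{all invasion fronts become exactly spherical if and only if they accelerate}.

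Most of the work concerns cases (A) and (I), in which the linearization at $0$ does not describe the front. In each direction, the method of moving planes gives an interval of possible positions for a plane of symmetry. If this interval has length $\omega$, long jumps from the invaded region create everywhere a margin, proportional to $\omega$, in one of the two extreme reflection inequalities. We spend this margin to move the corresponding plane, at a cost controlled by Theorem \ref{grad}. Between times $T$ and $5T$ the interval loses a fixed fraction of its length. For ignition with $\alpha=1$ the fraction is only $c/\log T$, and the sum of these fractions over $T=5^k$ barely diverges.

Two limitations should be noted.
\begin{itemize}
\item The data are smoother and more localized than those of \cite{RT}. Their smoothness serves to obtain the bounds on finite time intervals of Lemma \ref{short}.
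\item We do not identify the best exponent $\delta$ in \eqref{sph}.
\end{itemize}

Section 2 contains preliminary facts and Jones's theorem. Theorem \ref{grad} is proved in Section 3. Section 4 gives bounds on a radial solution, from which a subsolution is built in Section 5. Theorems \ref{main} and \ref{conv} are proved in Section 6.

\section{Preliminary material}
Let $L$ be the Lipschitz constant of $f$, and let $\varpi(x)=(1+|x|)^{-d-\alpha}$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on $d,\alpha,f,u_0$. We write $v=v_+-v_-$ with $v_\pm\ge0$. We use from \cite[Section 2]{ZZ} that solutions of \eqref{eq} are classical for $t>0$, and that the comparison principle holds for bounded, uniformly continuous sub- and supersolutions in the sense of distributions.

\subsection{Heat kernel}
In any dimension $N$, let $S_t=e^{-t\La}$ and let $p_t$ be its kernel. We recall \cite{BG,Ko} that
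\begin{gather}
p_t(x)\asymp t\,(t^{1/\alpha}+|x|)^{-N-\alpha},\qquad|\partial_tp_t|\lesssim p_t/t,\label{ker}\\
p_t(x)=c_{N,\alpha}\,t\,|x|^{-N-\alpha}\big(1+O(t|x|^{-\alpha})\big)\quad\text{for }|x|^\alpha\ge t.\label{tail}
\end{gather}
For $a>0$, the function $\chi_a(t,x)=p_{t+a^\alpha}(x)/p_{a^\alpha}(0)$ solves $(\partial_t+\La)\chi_a=0$ and is at most $1$. It is comparable to $(1+|x|/a)^{-N-\alpha}$ when $0\le t\lesssim a^\alpha$.

A \emph{linear solution} is a bounded mild solution of $v_t+\La v=qv$, for some measurable $q$ with $|q|\le L$. Differences of solutions of \eqref{eq} are linear solutions; this includes $u$ and $1-u$. Every linear solution satisfies
\begin{equation}\label{lin}
e^{-L\tau}S_\tau v_+(t)-e^{L\tau}S_\tau v_-(t)\le v(t+\tau)\le e^{L\tau}S_\tau v_+(t).
\end{equation}
With \eqref{ker}, this gives a Harnack inequality. If $v\ge0$ from time $t_*$ on, then
\begin{equation}\label{har}
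v(t,x)\le C_A\,v(t',x')\quad\text{for }t,t'\ge t_*+1,\quad|t-t'|+|x-x'|\le A.
\end{equation}
Indeed, both sides are comparable to $S_1v(\min(t,t')-1)(x)$.

Below, $\Gamma_\phi$ denotes either the translation by $\phi e$, with $|e|=1$, or a rotation by the angle $\phi$ in a two-dimensional plane, with centre in $\overline B_{\rho+1}$. All estimates are uniform over these families.

\begin{lemma}\label{short}
On bounded time intervals, and for $|\phi|\le1$,
$$
u+|u_t|+|x\cdot\nabla u|\lesssim\varpi,\qquad|u\circ\Gamma_\phi-u|\lesssim|\phi|\varpi.
$$
If $f$ is semiconvex, then also $u\circ\Gamma_\phi+u\circ\Gamma_{-\phi}-2u\ge-C\phi^2\varpi$.
\end{lemma}
\begin{proof}
We have $S_t\varpi\lesssim\varpi$ and $|\La u_0|\lesssim\varpi$. Hence $u\lesssim\varpi$ and $|u(s)-u_0|\lesssim s\varpi$. Applying \eqref{lin} to $u(t+s)-u(t)$ and to $u\circ\Gamma_\phi-u$ gives the bounds on these differences. For $k\in[1,2]$, the function $u(k^\alpha t,kx)-u(t,x)$ solves a linear equation with datum and source $O((k-1)\varpi)$. This bounds $\alpha tu_t+x\cdot\nabla u$. Finally, if $f$ is semiconvex, $\bar u=\frac12(u\circ\Gamma_\phi+u\circ\Gamma_{-\phi})$ satisfies
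\begin{equation}\label{mid}
\bar u_t+\La\bar u\ge f(\bar u)-C\,(u\circ\Gamma_\phi-u\circ\Gamma_{-\phi})^2.
\end{equation}
Since $\bar u(0)-u_0=O(\phi^2\varpi)$, the last bound follows.
\end{proof}
In particular, the difference quotients of $u$ are linear solutions, uniformly bounded on bounded time intervals. By Duhamel's formula they are uniformly H\"older continuous away from $t=0$. So $u$ is $C^1$ for $t>0$, and its first derivatives are H\"older continuous linear solutions.

\subsection{Comparison principles}
The first lemma lets the positive part of a function compensate a negative source. Set $J_1=\min(J,1)$.

\begin{lemma}\label{mp}
Let $v,F$ be bounded and uniformly continuous on $[a,b]\times\RR^N$, with $v(a)\ge0$ and $v_t+\La v\ge-F$ in distributions. If $F\le L|v|+J_1*v_+$ on $\{v<0\}$, then $v\ge0$.
\end{lemma}
\begin{proof}
Suppose that $e^{-(L+1)t}v$ has a negative infimum. Mollify this function and add a small multiple of $(1+|x|^2)^{\alpha/4}$, whose fractional Laplacian is bounded. The result attains its minimum after the initial time. At the minimum point, $v$ is negative and bounded away from $0$. Up to errors which vanish with the two approximations, we have there $v_t\le(L+1)v$ and $-\La v\ge J_1*v_+$. Thus $F\ge(L+1)|v|+J_1*v_+-o(1)$, a contradiction.
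\end{proof}

Until Section \ref{finite}, $U$ denotes a solution of \eqref{eq} whose datum is radially nonincreasing and equal to $1$ on a large ball containing $B_{2\rho}$.

\begin{lemma}\label{sand}
Let $f\ge0$ and let $u$ be invading. There is $T_0\ge1$ such that $u(t+\tau)\ge u(t)$ for $t\ge1$ and $\tau\ge T_0$, and
\begin{equation}\label{sw}
U(t-T_0,x)\le u(t,x+z)\le U(t,x)\quad\text{for }t\ge T_0+1,\ |z|\le\rho.
\end{equation}
\end{lemma}
\begin{proof}
The upper bound holds at $t=0$, hence always. By \eqref{lin}, $U(1)\le\min(b,A\varpi)$ for some $b<1$ and $A$. For any large $\varrho$ and all large $\tau$, we have $u(\tau)\ge1/2$ on $B_\varrho$. Therefore
$$u(\tau+1,x)\ge S_1u(\tau)(x)\gtrsim\min(1,\varrho^d|x|^{-d-\alpha}).$$
This gives $u(\tau+1,\cdot+z)\ge U(1)\ge u(1)$ outside a fixed ball, and invasion gives the same inside that ball. Both assertions follow by comparison.
\end{proof}

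\subsection{Reflections in dimension $d+2$}
Fix a unit vector $e$. Write $x=x_1e+x'$ with $x'\perp e$, and $x^*=-x_1e+x'$. Set $n=d+2$. To $X=(X_1,x')\in\RR^3\times e^\perp=\RR^n$ we associate the point $x$ with $x_1=|X_1|$, and we write $r=|X|=|x|$. For $\lambda\in\RR$, let
\begin{equation}\label{w}
w^\lambda(t,X)=\frac{u(t,\lambda e+x^*)-u(t,\lambda e+x)}{x_1}.
\end{equation}
Division by $x_1$ sends functions on $\RR^d$ that are odd in $x_1$ to functions on $\RR^n$, and it commutes with $S_t$. For the Gaussian semigroup this is the classical relation between dimensions one and three, and our case follows by subordination. This is Bochner's relation. Its use for antisymmetric functions is borrowed from \cite{DKTV}; for the corresponding maximum principle, see \cite{JW}. It shows that
\begin{equation}\label{weq}
\partial_tw^\lambda+\La w^\lambda=q\,w^\lambda\quad\text{in }\RR^n,
\end{equation}
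where $q$ is the difference quotient of $f$ between the two values of $u$ in \eqref{w}. So $w^\lambda$ is a linear solution. If it is nonnegative and nonzero at some time, it is positive afterwards.

\begin{proposition}\label{jones}
Let $f$ be Lipschitz, $u_0\not\equiv0$ and $t>0$. If $\nabla u(t,y)\ne0$, the line $y+\RR\nabla u(t,y)$ meets the convex hull of ${\rm supp}\,u_0$. Moreover, $u(t,\cdot)$ decreases strictly along rays from the origin outside $B_\rho$.
\end{proposition}
\begin{proof}
Let $\sigma(e)=\max\{z\cdot e:z\in{\rm supp}\,u_0\}$. For $\lambda\ge\sigma(e)$ we have $w^\lambda(0)\ge0$, hence $w^\lambda(t)>0$. This proves the second assertion, and shows that $\partial_eu(t,y)\le0$ whenever $y\cdot e>\sigma(e)$. If the line missed the convex hull, some $e\perp\nabla u(t,y)$ would satisfy $y\cdot e>\sigma(e)$. Tilting $e$ slightly towards $\nabla u(t,y)$ gives a contradiction.
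\end{proof}
The same argument shows that $U(t,\cdot)$ is radially nonincreasing. We write $U=U(t,r)$, and regard $U$ also as a radial function on $\RR^n$.

\section{The gradient estimate}
In this section $f\ge0$ and $u$ is invading. Everything proved for $u$ applies to $U$.

\subsection{Monotonicity in time}
We slide $u$ in time, as Grenier and Hamel \cite{GrH} do for local equations. Here \eqref{har} allows the sliding to be carried out in the whole space. Let $D(t)=u(t+3T_0)-u(t)$. For $t\ge1$ this is a nonnegative, nonzero linear solution. Hence $D\gtrsim\varpi$ on compact subintervals of $[2,\infty)$.

\begin{lemma}\label{mono}
For all large $t$, we have $u_t\asymp D$ on $\RR^d$.
\end{lemma}
\begin{proof}
Let $t_1=T_0+2$. For $t\ge t_1$ and $0\le s\le1$, both $u(t)$ and $u(t+s)$ lie between $u(t-T_0)$ and $u(t+2T_0)$. Thus, by \eqref{har},
\begin{equation}\label{inc}
|u(t+s)-u(t)|\le D(t-T_0)\lesssim D(t).
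\end{equation}
Let $A(t)$ be the supremum of $|u_t|/D$ on $[t_1,t]\times\RR^d$. It is finite by Lemma \ref{short}. Write Duhamel's formula for $u_t$, starting at time $t-1$. We have $|p_{a+s}-p_a|\lesssim\min(1,s/a)(p_a+p_{a+s})$ by \eqref{ker}. Also $S_aD(t')\lesssim D(t)$ for $a\le1$ and $t'\in[t-1,t]$, by \eqref{lin} and \eqref{har}. Since $\int_0^1\min(1,s/a)\,da\lesssim\sqrt s$, we get
\begin{equation}\label{mod}
|u_t(t)-u_t(t-s)|\le C\sqrt s\,A(t)D(t)\quad\text{for }t\ge t_1+1,\ 0<s\le\tfrac12.
\end{equation}
Together with \eqref{inc}, this gives $|u_t(t)|\le(C/s+C\sqrt s\,A(t))D(t)$. Fixing $s$ small shows that $A$ is bounded.

For the lower bound, let $\tau\in(0,T_0]$ and $D_\tau(t)=u(t+\tau)-u(t)$. Suppose that $D_\tau\ge0$ for large $t$, as is the case for $\tau=T_0$. Let $N$ be the least integer with $N\tau\ge4T_0$. By Lemma \ref{sand} and \eqref{har}, for large $t$,
$$
D(t)\le u(t+N\tau)-u(t)=\sum_{k=0}^{N-1}D_\tau(t+k\tau)\le CN\,D_\tau(t).
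$$
So $D_\tau\ge c\tau D$, with $c$ independent of $\tau$. Since $|u_t|\lesssim D$, we deduce that $D_{(1-c')\tau}\ge0$ for large $t$, with $c'>0$ independent of $\tau$. After finitely many steps, $\tau$ is as small as we wish. Then \eqref{mod} gives $u_t\ge D_\tau/\tau-C\sqrt\tau D\ge cD/2$.
\end{proof}
Fix $t_0$ so large that Lemma \ref{mono} holds for $u$ and $U$, and \eqref{har} holds for $u_t$ and $U_t$, on $[t_0,\infty)$. We have $D(t)\le U(t+3T_0)-U(t-T_0)$. After increasing $t_0$, we thus obtain
\begin{equation}\label{ut}
0<u_t\lesssim U_t\lesssim U\le1\quad\text{for }t\ge t_0.
\end{equation}

\subsection{First derivatives}
\begin{proof}[Proof of Theorem \ref{grad}]
We use the scaling argument of B\'enilan and Crandall \cite{BC}. On $[t_0,t_0+1]$ we have $u_t\gtrsim\varpi$, so $|x\cdot\nabla u|\le Ku_t$ there for some $K$. For $k>1$ close to $1$, the function
$$
v(t,x)=u\big(t_0+K(k-1)+k^\alpha(t-t_0),\,kx\big)
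$$
therefore satisfies $v(t_0)\ge u(t_0)$. It is a supersolution, since $v_t+\La v=k^\alpha f(v)\ge f(v)$. Hence $v\ge u$ for $t\ge t_0$. Differentiating at $k=1$, we find
\begin{equation}\label{bc}
(\alpha t+K)\,u_t+x\cdot\nabla u\ge0.
\end{equation}
In the same way, Lemma \ref{short} gives, for a larger $K$ and small $\phi$,
\begin{equation}\label{rot}
u(t,\Gamma_\phi x)\le u(t+K|\phi|,x)
\end{equation}
at $t=t_0$, hence for $t\ge t_0$. Translations give $|\nabla u|\lesssim u_t$. Rotations bound the tangential part of $\nabla u$ by $Cu_t/|x|$. Outside $B_\rho$ we have $x\cdot\nabla u\le0$ by Proposition \ref{jones}, so \eqref{bc} bounds the radial part.
\end{proof}
We will often use \eqref{ge} in the following form. In a region of space-time where $|\nabla U|\le U_t/V$, the function $U$ is nondecreasing along paths of speed at most $V$. Thus
\begin{equation}\label{cone}
U(t,y)\le U(t+|y-x|/V,\,x),
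\end{equation}
provided that the segment joining these two points stays in the region.

\subsection{Second derivatives}
The next estimate measures the cost of moving a plane. Near the plane, it amounts to an upper bound on the curvature of the level sets.

\begin{lemma}\label{cost}
Let $f\ge0$ be semiconvex. For large $t$, all $e$, and $|\lambda|\le\rho$,
$$
\partial_\lambda w^\lambda(t,X)\le C\,\frac{t\,U_t(t,r)}{1+r^2}\qquad(X_1\ne0).
$$
\end{lemma}
\begin{proof}
We have $x_1\partial_\lambda w^\lambda=\partial_eu(\lambda e+x^*)-\partial_eu(\lambda e+x)$. If $x_1\ge1$, Proposition \ref{jones} gives $|\partial_eu|\lesssim x_1|\nabla u|/(1+r)$ at both points. We conclude by \eqref{ge}, \eqref{ut} and \eqref{har}.

To treat $x_1\le1$, consider $\bar u$ from \eqref{mid}. By \eqref{rot}, \eqref{har} and \eqref{ut}, the last term of \eqref{mid} is $O(\phi^2u_t^2)$, hence $O(\phi^2u_t)$, for $t\ge t_0+1$. On the other hand, $\underline u(t,x)=u((1-K'\phi^2)t,x)$ satisfies
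$$
\underline u_t+\La\underline u\le f(\underline u)-cK'\phi^2u_t
$$
as long as $K'\phi^2t\le1$. For $K'$ large, Lemma \ref{short} gives $\underline u\le\bar u$ at time $t_0+1$, and the comparison principle preserves this order. Letting $\phi\to0$, we obtain
\begin{equation}\label{sec}
\liminf_{\phi\to0}\phi^{-2}\big(u\circ\Gamma_\phi+u\circ\Gamma_{-\phi}-2u\big)\ge-Ctu_t.
\end{equation}
Let $y=y_1e+y'$ with $|y_1|\le\rho+1$. If $|y'|\ge1$, use the rotation about $y_1e$ in the plane of $e$ and $y'$. Since $u$ is $C^1$,
$$u(\Gamma_{\pm\phi}y)=u(y\pm|y'|\sin\phi\,e)-\tfrac12\phi^2\,y'\cdot\nabla u(y)+o(\phi^2).$$
If $|y'|\le1$, use the translation in the direction $e$. In both cases \eqref{sec} and \eqref{ge} give
$$
\liminf_{s\to0}\frac{u(y+se)+u(y-se)-2u(y)}{s^2}\ge-\frac{Ct\,u_t(t,y)}{1+|y'|^2}.
$$
On the segment from $\lambda e+x^*$ to $\lambda e+x$, the right side is at least $-CtU_t(t,r)/(1+r^2)$. By Schwarz's convexity criterion, this constant is a lower bound for $\partial_{ee}u$ on the segment, in distributions. It remains to integrate along the segment.
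\end{proof}

\section{Bounds on the radial solution}
In this section and the next, we are in one of the cases \eqref{R}. Let $r_h(t)$ be the radius of the ball $\{U(t,\cdot)\ge h\}$.

\begin{lemma}\label{pos}
For each $h\in(0,1)$, we have $r_h(t)\asymp R(t)$ for large $t$.
\end{lemma}
\begin{proof}
This statement is proved in \cite{CY} for case (K), and in \cite[Theorem 1.3]{ZZ} for case (A) and for case (I) with $\alpha<1$. We treat case (I) with $\alpha=1$.

\emph{Upper bound.} We may take $h$ so small that, by \eqref{har}, $U(t,x)\le h$ implies $U(t+1,x)\le\theta$. Let $t\ge2t_0$ and $U(t,x)\le h$, and set $r=|x|$, $V=cr/t$. Consider the cone of points $(t-\tau,y)$ with $0\le\tau\le t/2$ and $|y-x|\le V(1+\tau)/4$. By \eqref{cone}, $U\le\theta$ in this cone, so $f(U)=0$ there. On its base, $U\le U(3t/4,x)$.

The process $Z_\tau$ generated by $-\Lambda^1$ satisfies $\mathbb P(\sup_{\tau\le a}|Z_\tau-Z_0|\ge b)\lesssim a/b$. Summing over dyadic times, we see that $(t-\tau,Z_\tau)$, started from $(t,x)$, leaves through the side of the cone with probability $O(\log t/V)$. Dynkin's formula gives
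$$U(t,x)\le U(3t/4,x)+C\,t\log t/r.$$
We iterate down to time $2t_0$, where $U\lesssim\varpi$, and get $U(t,x)\lesssim t\log t/r$. Taking $r=r_h(t)$ proves the upper bound.

\emph{Lower bound.} Fix $\max(h,\theta)<b_2<b_1<1$. Let $\xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $N$ be smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $\log$ on $[4,\infty)$. For $\ell$ large and $V=\e\log\ell$, set
$$
\underline u=(b_1-b_2)\,\xi(z/\ell)+b_2\Big(1-\frac{N(z/\ell)}{\log\ell}\Big)_+,\qquad z=|x|-\ell^2-Vt.
$$
Where $z\le2\ell$, we have $f(\underline u)\ge c$, while $\underline u_t+\Lambda^1\underline u\lesssim(1+V)/\ell$. Where $2\ell<z\le\ell^2$, we have $\underline u_t\lesssim\e/z$. There the first term contributes at most $-c/z$ to $\Lambda^1\underline u$, since $\xi=1$ on a ball of radius at least $z$ at distance $z$. The second term contributes at most $C/(z\log\ell)$. Indeed, $N(z/\ell)$ has second derivatives $O(z^{-2})$ in $B_{z/2}(x)$, and increases by at most $C+\log(1+|y-x|/z)$ from $x$ to $y$. Where $z>\ell^2$, $\underline u$ vanishes.

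So $\underline u$ is a subsolution for $\e$ small and $\ell$ large. By \eqref{bc}, $r_{b_1}(t)\ge2ct$ for large $t$. We may therefore place $\underline u(0)$, with $\ell^2=ct$, below $U(t)$. This gives $r_h(2t)\ge Vt\gtrsim t\log t$.
\end{proof}

In case (A) we need to know that the reaction dominates the diffusion. The following bound plays the role of \cite[Lemma 4.1]{RT}. Set $\gamma=\beta-\alpha(\beta-1)>0$.

\begin{lemma}\label{allee}
In case {\rm(A)}, we have $U_t\lesssim U^\beta+r^{-\alpha}$ for $t\ge t_0$.
\end{lemma}
\begin{proof}
Fix $x$ with $r=|x|$ large. Put $\varphi(t)=U(t,x)$ and $b_0=r^{-\alpha/\beta}$. For $b\in[b_0,1]$, let
$$A(b)=\max\Big(1,\ \sup_{t\ge t_0}\frac{\varphi'(t)}{(\varphi(t)+b)^\beta}\Big).$$
This is a continuous function of $b$, and $A(1)\lesssim1$. By Lemma \ref{pos}, $\varphi\ge1/2$ after the time $T_x=Cb_0^{1-\beta}$. So only the times $t\le T_x$ matter.

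Let $k=p_1+\int_0^1p_s\,ds$. This function is integrable and $k(z)\lesssim|z|^{-d-\alpha}$. We use \eqref{har}, Duhamel's formula on $[t,t+1]$, and the bound $f(U(t+s,y))\lesssim\varphi(t)^\beta+(U(t,y)-\varphi(t))_+$ for $s\le1$. They give
\begin{equation}\label{step}
\varphi'(t)\lesssim\varphi(t+1)-\varphi(t)\lesssim\varphi(t)^\beta+\int k(z)\big(U(t,x+z)-\varphi(t)\big)_+dz.
\end{equation}
Write $\psi=\varphi(t)+b$, $A=A(b)$, $a=c\psi^{1-\beta}/A\le T_x$ and $V=cr/T_x\asymp r^{\gamma/\beta}$. The function $\varphi+b$ at most doubles on $[t,t+a]$. Hence, by \eqref{cone},
$$U(t,x+z)-\varphi(t)\lesssim A\psi^\beta|z|/V\quad\text{for }|z|\le Va.$$
Since $\gamma/\beta>\max(0,1-\alpha)$, we have $V^{-1}\int_{|z|\le r}|z|k(z)\,dz\to0$ as $r\to\infty$. The rest of the integral in \eqref{step} is at most $C(Va)^{-\alpha}\lesssim A^\alpha(b_0/b)^\gamma\psi^\beta$. For large $r$, we have thus proved
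$$A(b)\le C_0+\tfrac14A(b)+C_0\,(b_0/b)^\gamma A(b)^\alpha,$$
where $C_0\ge A(1)$ does not depend on $r$. If $b\ge Kb_0$ with $K$ large, this excludes the value $A(b)=4C_0$. By continuity $A(Kb_0)\le4C_0$, which is the claim.
\end{proof}

In cases (A) and (I), we now fix a large time $T$ and set
\begin{equation}\label{m}
R=R(T),\qquad m=\begin{cases}T^{-1/(\beta-1)}&\text{in case (A)},\\1&\text{in case (I)}.\end{cases}
\end{equation}
Constants will not depend on $T$. Note that $TR^{-\alpha}/m$ equals $1/\log T$ for ignition with $\alpha=1$, and equals $1$ otherwise. In case (A), $R^{-\alpha}=m^\beta=m/T$.

\begin{lemma}\label{far}
There is $C_1$ such that $U(t,r)\lesssim m\,(R/r)^{d+\alpha}$ for $r\ge C_1R$ and $t\le6T$.
\end{lemma}
\begin{proof}
For $C_1$ large, we have $U\lesssim m$ and $f(U)\lesssim U/T$ when $r\ge C_1R/2$ and $t\le6T$. In case (I) this follows from Lemma \ref{pos}, as $U\le\theta$ there. In case (A), $\psi=U+r^{-\alpha/\beta}$ satisfies $\psi_t\lesssim\psi^\beta$ and $\psi(t_0)\lesssim r^{-\alpha/\beta}$. So $\psi\lesssim r^{-\alpha/\beta}$ up to the time $cr^{\alpha(\beta-1)/\beta}\ge6T$.

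Let $\xi$ be a cutoff function, equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$. For $K$ large, the function $\xi(x/(C_1R))+Kme^{Kt/T}\chi_R(t,x)$ lies above $U$ at $t=0$ and on $B_{C_1R}$. Outside this ball it is a supersolution of $v_t+\La v=Cv/T$, because the cutoff contributes $O(R^dr^{-d-\alpha})=O(m\chi_R/T)$. It therefore lies above $U$ everywhere.
\end{proof}

\section{A subsolution in dimension $d+2$}
We remain in cases (A) and (I), with the notation \eqref{m}. We work on $[T,5T]\times\RR^n$, and set
$$\chi=\chi_R\asymp(1+r/R)^{-n-\alpha},\qquad Q=\frac{R^2\,U_t}{1+r^2}.$$
Call a measurable function $q(t,X)$ \emph{admissible} if it lies between the essential infimum and supremum of $f'$ on $[U(t-T_0,r),U(t,r)]$. By \eqref{sw}, the coefficient in \eqref{weq} can be taken admissible when $|\lambda|\le\rho$.

We fix levels $\theta<s_1<s_2<s_3<s_4<1$ such that every admissible $q$ satisfies
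\begin{equation}\label{zones}
q\ge0\ \text{ where }U\le s_1,\qquad q\le-\kappa_1\ \text{ where }U\ge s_2.
\end{equation}
The second property is possible by \eqref{har} applied to $1-U$. In case (A), Lemmas \ref{pos} and \ref{allee} give $U(t)-U(t-T_0)\lesssim U^\beta$ where $m\le U\le1/2$. Since $sf'(s)/f(s)\to\beta$ at $0$, we may then also require
\begin{equation}\label{super}
q\ge\frac{1+\beta}2\,\frac{f(U)}U\quad\text{where }m\le U\le s_1.
\end{equation}
Finally, we fix $c_1>0$ such that $U>s_4$ for $r\le c_1R$ and $t\ge T$.

\begin{proposition}\label{bar}
There is a bounded, uniformly continuous function $g$ on $[T,5T]\times\RR^n$ such that:
\begin{itemize}
\item[\rm(a)] $g\le C\chi$ for $t\le2T$;
\item[\rm(b)] $g\ge c\chi$ where $U\le s_2$, and $g\ge-T^C\chi$ everywhere;
\item[\rm(c)] $g_t+\La g\le qg-\dfrac cm\,Q\,\one_{t\ge3T}$ in distributions, for every admissible $q$.
\end{itemize}
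\end{proposition}
The function $g$ has three parts. The first handles the sign changes of $q$, and the other two produce the term $Q$.

\subsection{The reaction term}
Let $M=2L/\min_{[s_1,s_3]}f$ and $\Phi(s)=(1-e^{-Ms})/(1-e^{-Ms_3})$. The function $\Phi$ is increasing and concave, $\Phi(s_3)=1$, and
\begin{equation}\label{Phi}
L(1-\Phi)\le\tfrac12\Phi'f\quad\text{on }[s_1,s_3].
\end{equation}
Write $Y=(y,y'')\in\RR^d\times\RR^2$. On functions of $y$ alone, the operator $\La$ of $\RR^n$ acts as that of $\RR^d$. Since $U(t,|Y|)\le U(t,|y|)$, with equality when $y''=0$, we have $(\partial_t+\La)U\ge f(U)$ in $\RR^n$. By concavity, $(\partial_t+\La)\Phi(U)\ge\Phi'(U)f(U)$.

Choose $K$ such that $K\chi>\Phi(1)$ where $U\ge s_1$, and set
$$\hat g=\chi_{AR}-\min(\Phi(U),K\chi),\qquad g_0=e^{-t/T}\hat g.$$
If $B$ is large and $A\ge B$, then $K\chi\le\chi_{AR}/2$ for $r\ge BR$. For $r\le BR$, $\chi_{AR}$ tends to $1$ uniformly as $A\to\infty$, because $T\le R^\alpha$. Since $\Phi(s_2)<1$, we can fix $A$ so that
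\begin{equation}\label{g0}
|g_0|\lesssim\chi\ \text{ everywhere},\qquad g_0\gtrsim\chi\ \text{ where }U\le s_2.
\end{equation}
We claim that
\begin{equation}\label{g0eq}
(\partial_t+\La-q)\,g_0\le-q_+g_0-c\chi/T.
\end{equation}
By Kato's inequality, $(\partial_t+\La)\hat g\le-\Phi'(U)f(U)\one_{U\ge s_1}$. It is therefore enough to show
$$\Phi'(U)f(U)\one_{U\ge s_1}+\hat g/T-q_-\hat g\gtrsim\chi/T.$$
If $U<s_1$, this follows from $q_-=0$ and \eqref{g0}. If $U\ge s_1$ and $\hat g\ge0$, then $\hat g\le1-\Phi(U)$ and $U\le s_3$, so \eqref{Phi} bounds the left side below by a positive constant. If $\hat g<0$, then $U>s_2$ and $q_-\ge\kappa_1$. The left side is then at least $\Phi'(U)f(U)+\frac{\kappa_1}2(\Phi(U)-1)_+\ge c$.

\subsection{Long and short ranges: kernel estimates}
Let $E=\RR^n$ in case (I), and $E=\{r\le c_1R/2\}\cup\{r\ge C_1R\}$ in case (A). Set
$$H(t)=\int_T^tS_{t-s}\big(Q(s)\one_E\big)\,ds.$$
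Clearly $0\le H\lesssim TR^2$. Away from the origin the bound is much better, because the front crosses each point only once.

\begin{lemma}\label{kato}
We have $H\lesssim m\chi$ for $r\ge c_1R$.
\end{lemma}
\begin{proof}
Let $|X|=r\ge c_1R$. By Lemma \ref{far},
$$\int_T^{5T}\!\!\int Q\,dY\,ds\le\int\frac{R^2\,U(5T,|Y|)}{1+|Y|^2}\,dY\lesssim R^n.$$
So the points with $|Y-X|\ge r/2$ contribute at most $CTR^nr^{-n-\alpha}\lesssim m\chi$ to $H(t,X)$.

On $E'=E\cap B_{r/2}(X)$ we have $Q\lesssim(R/r)^2U_t$ and $U\le m':=Cm(R/r)^{d+\alpha}$. It remains to prove that
\begin{equation}\label{near}
\int_T^t\!\int_{E'}p_{t-s}(X-Y)\,U_t(s,Y)\,dY\,ds\lesssim m'.
\end{equation}
The times $s\ge t-1$ contribute $O(m')$, since $U_t\lesssim U$. Split the other times into the intervals $I_k=[t-2^{k+1},t-2^k]\cap[T,t]$, with $1\le2^k\le4T$. On $I_k$ we have $p_{t-s}\asymp p_{2^k}$.

Let $V=cR/T$, so that \eqref{cone} applies in $[T/2,6T]\times B_{r/2}(X)$. Let $I_k'$ be the $2^{k-3}$-neighbourhood of $I_k$. If $Y\in E'$ and $|Y-X|\le V2^{k-3}$, then \eqref{cone} shows that $\int_{I_k}U_t(s,Y)\,ds$ is at most the increment of $\min(U(\cdot,X),m')$ over $I_k'$. The intervals $I'_k$ have bounded overlap, so these increments add up to $O(m')$. The remaining $Y$ contribute at most
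$$Cm'\sum_{1\le2^k\le4T}2^k(V2^k)^{-\alpha}.$$
The sum is $O(TR^{-\alpha})$ if $\alpha<1$, $O(T\log T/R)$ if $\alpha=1$, and $O(V^{-\alpha})$ if $\alpha>1$. It is bounded in all our cases, which proves \eqref{near}.
\end{proof}

\subsection{Medium range: the weak Allee effect}
This step is needed only in case (A). Choose $G\in C^{1,1}([0,1])$ as follows. On $(0,s_1]$ it is positive and concave, with $G(s)=s$ near $0$. On $[s_1,s_3]$ it is a small positive multiple of $1-\Phi$. It is nonincreasing on $[s_3,s_4]$ and constant on $[s_4,1]$. Then
\begin{equation}\label{G}
G'(U)f(U)-qG(U)\le-cU^\beta\quad\text{where }U\ge m.
\end{equation}
This follows from $G'(s)\le G(s)/s$ and \eqref{super} for $U\le s_1$, from \eqref{Phi} for $s_1\le U\le s_3$, and from \eqref{zones} for $U\ge s_3$.

Take $K'\ge1$ such that $U\le K'm$ for $r\ge C_1R$. Let $\zeta$ be smooth, concave and nondecreasing, with $\zeta(s)=s$ for $s\le K'$ and $\zeta$ constant for $s\ge K'+1$. Put $G_m(s)=G(s)-m\zeta(s/m)$. For large $T$, the function $G_m$ vanishes on $[0,K'm]$ and is nonnegative on $[0,s_2]$. It satisfies $|G_m'|\le C$ and $G_m''\ge-C$. From \eqref{G}, $q\lesssim U^{\beta-1}$ and Young's inequality, we get
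\begin{equation}\label{Gm}
G_m'(U)f(U)-qG_m(U)\le-cU^\beta+Cm^\beta.
\end{equation}

\begin{lemma}\label{med}
We have $(\partial_t+\La-q)\,G_m(U)\le-cU^\beta\one_{r\le2C_1R}+Cm^\beta\chi$.
\end{lemma}
\begin{proof}
For $r>2C_1R$, only the nonlocal term is present. It is $O(R^nr^{-n-\alpha})=O(m^\beta\chi)$. Where $U\ge s_4$, the function $G_m(U)$ is at its minimum, and the left side is at most $-\kappa_1|G(1)|$.

At any other point $X$ we have $c_1R\le r\le2C_1R$. Let $\psi=U+m$. Theorem \ref{grad} and Lemma \ref{allee} give $|\nabla\psi|\lesssim(T/R)\psi^\beta$ for $r\ge c_1R/2$. Set $\ell=c(R/T)\psi(X)^{1-\beta}$, with $c$ small. Then $\ell\le r/2$ and $|\nabla U|\lesssim1/\ell$ on $B_\ell(X)$.

By rotation we may assume $X=(x,0)$. The equation for $U$ in $\RR^d$ shows that $(\partial_t+\La)G_m(U)-G_m'(U)f(U)$ equals, at $X$,
$$
{\rm p.v.}\int_{\RR^n}J(X-Y)\Big[G_m(U(r))-G_m(U(|Y|))+G_m'(U(r))\big(U(|y|)-U(r)\big)\Big]dY.
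$$
The bracket is bounded. On $B_\ell(X)$ it is at most
$$C\big(U(|Y|)-U(r)\big)^2+C\big|U(|y|)-U(|Y|)\big|\lesssim|Y-X|^2/\ell^2,$$
since $|Y|-|y|\lesssim|y''|^2/r$. The integral is thus at most $C\ell^{-\alpha}\lesssim m^\gamma\psi^{\beta-\gamma}$. As $\gamma>0$, this is bounded by $\e U^\beta+C_\e m^\beta$ for any $\e>0$. We conclude by \eqref{Gm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bar}]
In case (A), let $g_1=a(t)G_m(U)$, where $a(t)=((t-2T)_+/T)^{\beta/(\beta-1)}$. By Young's inequality,
$$a'G_m(U)\le Ca^{1/\beta}m^{\beta-1}U\,\one_{r\le C_1R}\le\e aU^\beta\one_{r\le C_1R}+C_\e m^\beta\chi.$$
Outside $E$ we have $Q\lesssim U^\beta+m^\beta$, by Lemma \ref{allee}. Since $a\ge1$ for $t\ge3T$, Lemma \ref{med} gives some $c_2>0$ such that
\begin{equation}\label{g1}
(\partial_t+\La-q)\,g_1\le-c_2\,Q\,\one_{E^c}\one_{t\ge3T}+Cm\chi/T.
\end{equation}
In case (I), \eqref{g1} holds with $g_1=0$ and $c_2=1$. In both cases, set
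$$g=g_0+\frac\e m\,(g_1-c_2H),$$
with $\e$ small. Property (a) follows from \eqref{g0}. Where $U\le s_2$, we have $g_1\ge0$, and $\e c_2H/m\le g_0/2$ by Lemma \ref{kato}. Where $U>s_2$, we have $\chi\asymp1$ and $g\ge-CTR^2/m$. This proves (b). Finally, \eqref{g0eq} and \eqref{g1} give
$$(\partial_t+\La-q)\,g\le-q_+\Big(g_0-\frac{\e c_2}mH\Big)-\frac{c-C\e}T\,\chi-\frac{\e c_2}m\,Q\,\one_{t\ge3T}.$$
Since $q_+$ vanishes where $U\ge s_2$, this proves (c).
\end{proof}

\section{Asymptotic symmetrization}
The link between planes and spheres is elementary. If $|y-z|\ge|x-z|+2\e$, then $x$ is the reflection of $y$ in the plane $\{\xi\cdot e=\lambda\}$, where
\begin{equation}\label{bis}
e=\frac{y-x}{|y-x|},\qquad\lambda=z\cdot e+\frac{|y-z|^2-|x-z|^2}{2|y-x|}\ge z\cdot e+\e.
\end{equation}
So it suffices to control the sign of $w^\lambda$ for $\lambda\ge x_\infty\cdot e+\e$.

\subsection{Ignition and weak Allee reactions}
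Define
$$\mu(t,e)=\inf\{\lambda:\ w^{\lambda'}(t,\cdot)\ge0\text{ for all }\lambda'\ge\lambda\},\qquad\omega(t,e)=\mu(t,e)+\mu(t,-e).$$
By Section 2.3, $\mu$ is nonincreasing in $t$ and $\mu\le\rho$.

For large $t$, the function $u^\sharp=(u-\frac12)_+$ is supported in $B_{CR(t)}$ and has mass comparable to $R(t)^d$. Let $z_t$ be its barycentre. Then
\begin{equation}\label{bary}
\int_{x_1>0}x_1\big[u^\sharp(\lambda e+x^*)-u^\sharp(\lambda e+x)\big]dx=(\lambda-z_t\cdot e)\int u^\sharp.
\end{equation}
The left side is nonnegative if $w^\lambda\ge0$. Hence
\begin{equation}\label{int}
-\rho\le-\mu(t,-e)\le z_t\cdot e\le\mu(t,e)\le\rho.
\end{equation}

\begin{proposition}\label{contr}
For all $e$ and all large $T$,
$$\omega(5T,e)\le\big(1-c\,TR^{-\alpha}/m\big)\,\omega(T,e).$$
\end{proposition}
\begin{proof}
Write $\omega=\omega(T,e)$, which we may assume positive. The nonnegative quantities $\mu(T,e)-z_t\cdot e$ and $\mu(T,-e)+z_t\cdot e$ add up to $\omega$. Replacing $e$ by $-e$ if necessary, we assume that the first has mean at least $\omega/2$ over $t\in[T,2T]$. Let $\lambda_0=\mu(T,e)$. We will use twice the fact that, for a ball $B=B_{CR}\subset\RR^n$,
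\begin{equation}\label{doe}
J_1*v_+\gtrsim R^{-n-\alpha}\,\chi\int_Bv_+.
\end{equation}

\emph{Step 1: long jumps create a margin.} On $[T,2T]$, set
$$b(t)=(\lambda_0-z_t\cdot e-\omega/4)_+,\qquad\eta(t)=\e R^{-\alpha-2}\int_T^tb,\qquad v=w^{\lambda_0}-\eta g.$$
Then $v(T)\ge0$. By Proposition \ref{bar}, $v_t+\La v\ge-L|v|-C\eta'\chi$. The bracket in \eqref{bary} is at most $x_1w^\lambda_+$, and it vanishes outside a ball of radius $CR$. Also $dX=4\pi x_1^2\,dx$ for functions of $(x_1,x')$, and $\eta R^2\le\e\omega$. Therefore, for $\e$ small,
$$\int_Bv_+\ge\big(cR^d(\lambda_0-z_t\cdot e)-C\eta R^n\big)_+\ge cR^d\,b.$$
By \eqref{doe}, $J_1*v_+\ge C\eta'\chi$ if $\e$ is small. Lemma \ref{mp} then gives $v\ge0$. We fix this $\e$. The mean of $b$ lies between $\omega/4$ and $\omega$, so
$$w^{\lambda_0}(2T)\ge\eta_0\,g(2T),\qquad\eta_0=\eta(2T)\asymp\omega\,TR^{-\alpha-2}.$$

\emph{Step 2: moving the plane.} Let $\Delta=\e'\eta_0R^2/m$, with $\e'$ small. Then $\Delta\le\omega$. Fix any $\lambda_1\in[\lambda_0-\Delta,\lambda_0]$; by \eqref{int}, $|\lambda_1|\le\rho$. Let $\lambda(t)$ equal $\lambda_0$ for $t\le3T$ and $\lambda_1$ for $t\ge4T$, and be affine in between. By Lemma \ref{cost}, the function $w(t)=w^{\lambda(t)}(t)$ satisfies
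$$w_t+\La w=qw+\lambda'\,\partial_\lambda w^\lambda\ge qw-C\Delta R^{-2}\,Q\,\one_{t\ge3T},$$
with $q$ admissible. We fix $\e'$ so small that the last term is absorbed by $\eta_0$ times the last term in Proposition \ref{bar}(c). Lemma \ref{mp} gives
\begin{equation}\label{wg}
w\ge\eta_0\,g\quad\text{on }[2T,5T]\times\RR^n.
\end{equation}

\emph{Step 3: restoring the sign behind the front.} By \eqref{wg} and Proposition \ref{bar}(b), $w$ can be negative only where $U>s_2$. Hence $qw\ge\kappa_1w_--Lw_+$. Let $y(t)$ solve
$$y'=-\kappa_1y-\e''\eta_0R^{-\alpha},\qquad y(4T)=\eta_0T^C.$$
It vanishes at a time $t_*\le4T+C'\log T<5T$. On $[4T,t_*]$, set $v=w+y\chi$. Then $v(4T)\ge0$ and $v_t+\La v\ge-F$, where
$$F=Lw_+-\kappa_1w_-+\kappa_1y\chi+\e''\eta_0R^{-\alpha}\chi.$$
Where $v<0$ we have $w_->y\chi$, so $F\le\e''\eta_0R^{-\alpha}\chi$. On the other hand, \eqref{wg} gives $v\gtrsim\eta_0$ on $\{C_1R\le r\le2C_1R\}$. So $J_1*v_+\gtrsim\eta_0R^{-\alpha}\chi$ by \eqref{doe}. For $\e''$ small, Lemma \ref{mp} yields $w^{\lambda_1}(t_*)\ge0$, and hence $w^{\lambda_1}(5T)\ge0$.

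Since $\lambda_1$ was arbitrary, $\mu(5T,e)\le\lambda_0-\Delta$. As $\Delta\gtrsim\omega TR^{-\alpha}/m$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases (A) and (I)]
Iterate Proposition \ref{contr} along $T=5^k$. The factors are $1-c$, or $1-c/k$ for ignition with $\alpha=1$. In either case,
$$\sup_e\omega(t,e)\le\e(t):=C\big(t/R(t)\big)^\delta$$
for some $\delta>0$. The intervals $[-\mu(t,-e),\mu(t,e)]$ are nested. By \eqref{int}, $z_t$ converges to a point $x_\infty$, and $\mu(t,e)\le x_\infty\cdot e+\e(t)$ for all $e$. Now \eqref{bis} gives \eqref{unif}.

Suppose that $u(t,x)=u(t,y)=h$ and $|y-x_\infty|>|x-x_\infty|+2\e(t)$. For large $t$ we have $|x|>\rho$. By Proposition \ref{jones}, $u(t,\cdot)<h$ at points arbitrarily close to $x$, which contradicts the inequality just proved. This gives \eqref{sph}. The size of $\varrho_h$ follows from \eqref{sw} and Lemma \ref{pos}.
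\end{proof}

\subsection{Fisher-KPP reactions}
Here the centre can be read off from the tail of $w^\lambda$. We expand this tail by Duhamel's formula, as is done for $u$ in \cite[Section 5.1]{RT}.

\begin{proof}[Proof of Theorem \ref{main} in case (K)]
Write $R(t)=e^{\nu t}$, where $\nu=\kappa/(d+\alpha)$. The letter $P$ stands for factors that grow at most polynomially in time. Let $|\lambda|\le\rho$. Since $f(s)\le\kappa s$, we have $U\le P\,(1+r/R(t))^{-d-\alpha}$. We also have $w^{-\rho}\le0\le w^\rho$. So Lemma \ref{cost} and \eqref{ut} give, for large $t$,
\begin{equation}\label{wk}
|w^\lambda(t,X)|\le\frac{P}{1+r^2}\Big(1+\frac r{R(t)}\Big)^{-d-\alpha},\qquad\int|w^\lambda(t)|\,dX\le P\,R(t)^d.
\end{equation}
On bounded time intervals the same bounds follow from \eqref{lin}.

Let $M(t)=e^{-\kappa t}\int w^\lambda(t)\,dX$, so that $|M(t)|\le Pe^{-\alpha\nu t}$. The computation \eqref{bary}, applied to $u$, gives
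$$M(t)=4\pi e^{-\kappa t}\big(\lambda I_0(t)-e\cdot I_1(t)\big),\qquad I_0=\int u\,dy,\quad I_1=\lim_{\varrho\to\infty}\int_{B_\varrho}y\,u\,dy.$$
The limit exists by \eqref{wk}. It is unchanged if the balls are given another centre, since $u(t,\cdot)=O(\varpi)$. Thus
$$\int_0^\infty M\,dt=c_0\,(\lambda-x_\infty\cdot e),\qquad x_\infty:=\frac{\int_0^\infty e^{-\kappa t}I_1(t)\,dt}{\int_0^\infty e^{-\kappa t}I_0(t)\,dt},$$
with $c_0>0$. Taking $\lambda=\rho$ shows that $|x_\infty|\le\rho$.

Choose $\delta_1,\delta>0$ with $2L\delta_1+\delta<\alpha\nu$ and $2\delta<\nu\delta_1$. Let $T$ be large, $R_1=R(T)e^{2\delta T}$, and $r=|X|\ge R_1$. Duhamel's formula reads
$$e^{-\kappa T}w^\lambda(T)=S_Tw^\lambda(0)+\int_0^TS_{T-s}F(s)\,ds,\qquad F=e^{-\kappa s}(q-\kappa)w^\lambda.$$
We have $\int F(s)\,dY=M'(s)$. Since $|q-\kappa|\lesssim U$,
$$|F(s,Y)|\le\frac{Pe^{-\kappa s}}{1+|Y|^2}\Big(1+\frac{|Y|}{R(s)}\Big)^{-2(d+\alpha)}.$$
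For $|Y|\le re^{-\delta T}$, \eqref{tail} gives $p_\tau(X-Y)=c_{n,\alpha}\tau r^{-n-\alpha}(1+O(Pe^{-\delta T}))$ when $\tau\le T$. The integral of $|F(s)|$ over the other $Y$ is $O(Pe^{-\delta T})$. Among these, the points with $|Y-X|\ge r/2$ have $p_\tau(X-Y)\lesssim Tr^{-n-\alpha}$, and the points with $|Y-X|<r/2$ have $|F|\le Pe^{-\delta T}r^{-n-\alpha}$. Since $TM(0)+\int_0^T(T-s)M'(s)\,ds=\int_0^TM$, we obtain
$$w^\lambda(T,X)=c_{n,\alpha}\,e^{\kappa T}r^{-n-\alpha}\big[c_0(\lambda-x_\infty\cdot e)+O(Pe^{-\delta T})\big]\quad\text{for }r\ge R_1.$$

Now let $x_\infty\cdot e+e^{-\delta T/2}\le\lambda\le\rho$. Then $w^\lambda(T)\gtrsim e^{\kappa T-\delta T/2}r^{-n-\alpha}$ outside $B_{R_1}$. By \eqref{wk}, its negative part has mass at most $PR(T)^d$. At time $t=(1+\delta_1)T$ and for $r\ge2R_1$, \eqref{lin} gives
$$w^\lambda(t,X)\ge R(T)^d\,r^{-n-\alpha}\big(c\,e^{(\alpha\nu-\delta/2-L\delta_1)T}-Pe^{L\delta_1T}\big)>0.$$
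For $\lambda\ge\rho$, we know that $w^\lambda(t)>0$ everywhere. The level set $\{u(t,\cdot)=h\}$ lies at distance $\asymp R(t)\gg R_1$ from the origin. By \eqref{bis}, the distances from any two of its points to $x_\infty$ differ by less than $2e^{-\delta T/2}$. This is \eqref{sph}, with a smaller $\delta$.
\end{proof}

\subsection{Fronts with finite speed}\label{finite}
We compare $u$ with translates of a radial solution, as Rossi \cite{Ro} does. A shift in time replaces the subadditivity of $f$ used there. We use the following fact from \cite[Section 1]{ZZ}: for every $h>\theta$, a solution that is at least $h$ on a sufficiently large ball is invading.

\begin{proof}[Proof of Theorem \ref{conv}]
In cases (A) and (I), being outside the list \eqref{R} means that $\alpha>1$ and $f(s)\lesssim s^{\alpha/(\alpha-1)}$. Let $\varphi(z)=\min(1,z^{1-\alpha})$ for $z>0$. In case (B), let $\varphi(z)=\min(1,\theta/2+1/z)$. Extend $\varphi$ by $1$ for $z\le0$. Where $\varphi<1$, splitting the integral at distance $z/2$ gives $-\La\varphi\lesssim z^{-\alpha}$. In the first case, $f(\varphi)\lesssim z^{-\alpha}\asymp|\varphi'|$. In the second, $f(\varphi)\to f(\theta/2)<0$ as $z\to\infty$. So $\varphi(x\cdot e-\rho-Vt)$ is a supersolution for $V$ large and every $e$. This proves the first assertion.

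Fix $b\in(\theta,1)$. Let now $U$ be an invading solution whose datum $U_0\le b$ is radially nonincreasing and supported in $B_\rho$, and let $r_h(t)$ be the radius of $\{U(t,\cdot)\ge h\}$. For $|z|\le r_b(\tau)-\rho$ we have $U(\tau)\ge U_0(\cdot-z)$. Hence
$$r_b(t+\tau)\ge r_b(t)+r_b(\tau)-\rho$$
for large $t$ and $\tau$. By Fekete's lemma and the first assertion, $r_b(t)/t\to c_*\in(0,\infty)$. For $h>\theta$, the fact recalled above gives $r_h(t)\le r_b(t+C)+C$. So $\limsup r_h(t)/t\le c_*$, and consequently
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\big(r_h(t+\tau)-r_h(t)\big)\le c_*\tau\quad\text{for every }\tau>0.
\end{equation}

Take a datum $u_0\le b$, equal to $b$ on $\ell\mathcal K+B_\rho$ and supported in $\ell\mathcal K+B_{\rho+1}$. Then $u(t)\ge U(t,\cdot-z)$ for all $z\in\ell\mathcal K$. So $u$ is invading, and
$$\ell\mathcal K+B_{r_h(t)}\subset\{u(t,\cdot)\ge h\}.$$
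For the other inclusion, let $\sigma(e)=\max_{z\in\ell\mathcal K}z\cdot e$, $\tau=N\ell$ and $A=r_b(\tau)$. The support of $u_0$ lies in a ball of radius $O(\ell)$ about the origin. If $N$ is large, depending on $\mathcal K$ and $\e$, and then $\ell$ is large, this support is contained in the ball of radius $A$ centred at $z_e=(\sigma(e)+\e\ell/2-A)e$, for every $e$. Thus $u(t)\le U(t+\tau,\cdot-z_e)$, and
$$\{u(t,\cdot)\ge h\}\subset\{x:\ x\cdot e\le\sigma(e)+\e\ell/2-A+r_h(t+\tau)\}\quad\text{for all }e.$$
By \eqref{liminf}, there are times $t_j\to\infty$ with $r_h(t_j+\tau)\le r_h(t_j)+c_*\tau+1$. For $\ell$ large, independently of $h$, we have $c_*\tau+1-A\le\e\ell/2$. Intersecting the half-spaces gives the second inclusion, with $\varrho_j=r_h(t_j)$.
\end{proof}

\end{document}
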